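\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{claim}[theo]{Claim}
\newtheorem{defi}[theo]{Definition}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oo}{^{\circ}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}

\title{An indecomposability theorem\\ for groups definable in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
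\maketitle

\begin{abstract}
We prove an analogue of Zilber's indecomposability theorem for every group $G$ definable in an o-minimal structure. Any family of definable subsets of $G$ produces, in a number of steps bounded in terms of $\dim(G)$, a definable subgroup modulo which all products of sets of the family are bounded. We also determine when the normal closure of this subgroup is definable. This gives new definability theorems for commutator subgroups, and shows that over the reals a bounded power of any symmetric definable set containing the identity is an approximate subgroup.
\end{abstract}

{\em MSC2020}: 03C64; 20F12, 22E15, 03C60.

\section{Introduction}

Irreducible subvarieties through the identity of an algebraic group generate a closed subgroup, and they do so in boundedly many steps. Zilber's indecomposability theorem carries this over to groups of finite Morley rank \cite[Theorem 5.26]{BN}, where it is the standard way of producing definable subgroups. Hrushovski and Wagner gave it a form which holds in supersimple groups of finite rank and asks nothing of the generating sets \cite{Hru,Wag}: for any definable subsets $X_i$, some finite product of sets $X_i^{\pm1}$ contains a definable subgroup $H$ such that each $X_i/H$ is finite.

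No such theorem has been available for groups definable in o-minimal structures. Baro, Jaligot and Otero met this gap in their work on commutators \cite{BJO}. They got around it by reducing to subgroups which normalize one another, and asked what happens without that hypothesis. Two things can go wrong. Bounded sets need not generate definable groups, as an interval in a non-archimedean ordered field shows. Also, Conversano found a definable central extension of $\PSL_2(\R)$ whose derived subgroup is the universal cover of $\PSL_2(\R)$ and is not definable (see \cite{CP}). We will show that nothing else goes wrong, and that the indecomposability theorem holds once ``finite'' is read as ``bounded''.

\begin{defi}\label{DefLength}
Let $G$ be a group definable in an o-minimal structure, and $Y$ a definable subset of $G$.
\begin{itemize}
\item[$(a)$] $Y$ is {\em bounded modulo} a definable subgroup $H$ if $Y\subseteq KH$ for some definably compact subset $K$ of $G$. When $H=1$ we say that $Y$ is {\em bounded}.
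\item[$(b)$] Given a family $\X$ of definable subsets of $G$, $Y$ has {\em length} at most $k$ if there are finitely many $X_1,\dots,X_r\in\X$ such that each element of $Y$ is a product of at most $k$ elements of $\bigcup_i(X_i\cup X_i^{-1})$.
\end{itemize}
\end{defi}

\begin{theo}\label{Main}
Let $G$ be a group of dimension $n$ definable in an o-minimal structure, $\X$ any family of definable subsets of $G$, and $L$ the subgroup generated by $\X$. Then $L$ contains a definable torsion-free subgroup $T$ such that
\begin{itemize}
\item[$(a)$] $T$ has length at most $m(n)=5^n3^{n(n+1)/2}$,
\item[$(b)$] every set of finite length is bounded modulo $T$,
\item[$(c)$] every definable torsion-free subgroup of finite length is contained in an $L$-conjugate of $T$.
\end{itemize}
\end{theo}

There is no hypothesis on the structure, on the group, or on the sets. In Conversano's example $T$ cannot be replaced by a normal definable subgroup of $L$, and to describe the normal closure of $T$ we recall the condition by which \cite{BJO} excludes that example.

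\begin{defi}
A definable group $G$ satisfies $(*)$ if $E'$ is definable for each definably connected definable section $E$ of $G$ with $Z(E)$ infinite and $E/Z(E)$ infinite, nonabelian and definably simple.
\end{defi}

Solvable groups satisfy $(*)$ \cite[Corollary 7.6]{BJO}, and so do linear groups \cite{Baro}.

\begin{theo}\label{Normal}
In Theorem \ref{Main}, let $N$ be the group generated by the $L$-conjugates of $T$, let $C$ be their intersection, and let $D$ be the smallest definable subgroup containing $N$. Then $C$ is definable and the following hold.
\begin{itemize}
\item[$(a)$] Modulo its center, $D/C$ is a finite direct product of definably simple groups, none of them definably compact.
\item[$(b)$] $N/C$ is the derived subgroup of $D/C$, and its center is finitely generated.
\item[$(c)$] Some definable subset of $N$, of length bounded in terms of $n$ only, maps onto $(N/C)/Z(N/C)$.
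\item[$(d)$] $N$ is definable if and only if $Z(N/C)$ is finite, and then $N$ is definably connected and has finite length. This is the case if $G$ satisfies $(*)$. If $G$ is solvable, then $N=T$.
\end{itemize}
\end{theo}

Zilber's original statement can now be translated. Call a definable set $X$ {\em indecomposable} if, for each definable subgroup $H$ normalized by $X$, either $X$ lies in one coset of $H$ or $X$ is unbounded modulo $H$. A definable subgroup is indecomposable exactly when it has no nontrivial definably compact quotient. Torsion-free groups are examples.

\begin{cor}\label{Zilber}
In a definable group satisfying $(*)$, any family of indecomposable sets containing $1$ generates a definable and definably connected subgroup, which is the product of finitely many of these sets and of their inverses.
\end{cor}

We also obtain the following results on commutators and generation.

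\begin{theo}\label{Comm}
Let $G$ be a group definable in an o-minimal structure.
\begin{itemize}
\item[$(a)$] If $A$ and $B$ are definable subgroups, $A$ normalizes $B$, and $B$ satisfies $(*)$, then $[A,B]$ is definable and has finite commutator width. It is definably connected if $A$ or $B$ is.
\item[$(b)$] If $G$ satisfies $(*)$, $H$ is an indecomposable subgroup, and $X$ is an arbitrary subset of $G$, then $[H,X]$ is definable, definably connected, and has finite commutator width.
\item[$(c)$] If $G$ is nilpotent, then any family of definably connected definable subgroups generates a definable subgroup.
\end{itemize}
\end{theo}

Parts $(a)$ and $(c)$ give the definability asked for in Questions 8.9 and 5.3 of \cite{BJO}, and part $(b)$ settles Question 9.1 there for indecomposable subgroups under $(*)$. Our last application concerns {\em approximate subgroups}, that is, symmetric sets $Y$ such that finitely many left translates of $Y$ cover $YY$. For abelian groups the link with definable generation is studied in \cite{BEP}.

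\begin{cor}\label{Approx}
Let $G$ be a group of dimension $n$ definable in an o-minimal expansion of the real field, and $X=X^{-1}$ any definable subset containing $1$. Then $X^k$ is an approximate subgroup for every $k\geq m(n)$.
\end{cor}

Two special cases of Theorem \ref{Main} were known. In abelian groups, Eleftheriou and Peterzil \cite{EP} obtain a subgroup with property $(b)$ by repeatedly factoring out the one-dimensional subgroups of Peterzil and Steinhorn \cite{PSt}. When $\X=\{G\}$, one recovers the cocompactness and the conjugacy of maximal torsion-free subgroups, due to Conversano \cite{Con14} and to Peterzil and Starchenko \cite{PS17}. As for commutators, $G'$ has been proved definable since \cite{BJO} when $G$ is linear or simply connected \cite{Baro} and when $G$ has definable Levi subgroups \cite{Con25}, and Fr\'econ showed that $G'Z(G)$ is definable for definably connected $G$ \cite{Fre}. All these concern subgroups which normalize each other.

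In a nonabelian group one cannot factor out a torsion-free subgroup $T$, and $T$ may be of finite index in its normalizer while still being too small. Our replacement for the stabilizer argument is to let $T$ degenerate. If a curve goes to infinity modulo $N_G(T)$, the conjugates of $T$ along it tend to a torsion-free group of the same dimension with a {\em strictly larger} normalizer. This is modelled on the closed orbit lemma for algebraic groups. If a curve goes to infinity modulo $T$ but not modulo $N_G(T)$, the construction of \cite{PSt} enlarges $T$. Both operations keep the length under control, and they can be performed only boundedly many times. The classification of definably simple groups enters directly only in Theorem \ref{Normal} and its consequences.

Section \ref{SecPrelude} collects the background. Section \ref{SecLimits} contains the degeneration argument, and Sections \ref{SecOrbits} and \ref{SecSimple} contain lemmas on torsion-free and on definably simple groups. Theorems \ref{Main} and \ref{Normal} are proved in Section \ref{SecMain}, and their consequences in Section \ref{SecAppl}. Examples which delimit the statements are given in Section \ref{SecFurther}.

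\section{Prelude to bounded sets}\label{SecPrelude}

We fix an o-minimal structure $\M$, not assumed saturated, and $G$ denotes a group definable in $\M$ with parameters. ``Connected'' means definably connected, and neighborhoods are taken definable. We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. The set of products of $k$ elements of $X$ is $X^k$, the Cartesian power is $X^{\times k}$, and the closure is $\cl(X)$.

\begin{fact}\label{FactGroups}
Let $H$ be a definable subgroup of $G$.
\begin{itemize}
\item[$(a)$] {\bf \cite{Pil}} $G$ has a unique definable manifold topology making it a topological group. Definable subgroups are closed and carry the induced topology, definable homomorphisms are continuous, and definable subgroups satisfy the descending chain condition.
\item[$(b)$] {\bf \cite[Theorem 7.2]{Edm}} In a definable family of nonempty subsets of $G$ one can definably choose a point in each set, depending only on the set. In particular $G/H$ can be identified with a definable subset of $G$.
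\item[$(c)$] {\bf \cite[Section 2]{PPS1}} With the quotient topology, $G/H$ is a definable manifold.
\end{itemize}
\end{fact}

By $(a)$, any subset of $G$ lies in a smallest definable subgroup, its {\em hull}.

A {\em curve} is a definable map on an open interval. Limits are taken as the parameter $s$ tends to a chosen end point $b$, and we write as if $b$ were the right end point. By o-minimality, a definable property of $s$ which holds arbitrarily close to $b$ holds eventually. Adding a point and a pure dense order at each end of $\M$ preserves o-minimality and creates no new definable subsets of powers of the old universe. So we may assume that $G$ lies in a closed box of some $M^r$. We may then also assume $b\in M$, since a curve which is not eventually constant can be parametrized near $b$ by one of its coordinates. A definable set is {\em definably compact} if each curve in it has a limit in it.

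\begin{fact}\label{FactManifolds}
{\bf \cite[Chapters 3 and 4]{vdD}, \cite[Theorem 2.1]{PSt}}
Let $Y$ be a nonempty definable subset of a definable manifold.
\begin{itemize}
\item[$(a)$] The frontier $\cl(Y)\setminus Y$ has smaller dimension than $Y$. So does the set of discontinuities of any definable map from $Y$ to a definable manifold.
\item[$(b)$] $Y$ is closed if and only if it contains the limits of its convergent curves. In particular definably compact sets are closed. Each point of the manifold has a definably compact neighborhood.
\end{itemize}
\end{fact}

Curves lift along definable maps by Fact \ref{FactGroups}$(b)$. Hence definable compactness is preserved by definable continuous images, as well as by products, finite unions and closed definable subsets, and $KY$ is closed in $G$ if $K$ is definably compact and $Y$ is closed and definable. A bounded set lies in a bounded open definable set. A curve without limit eventually leaves each definably compact set.

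\begin{lem}\label{LemLift}
Let $H$ be a definable subgroup of $G$ and $\pi:G\to G/H$ the projection.
\begin{itemize}
\item[$(a)$] A definable set $Y$ is bounded modulo $H$ if and only if $\cl(\pi(Y))$ is definably compact. Otherwise $\cl(YH)$ contains a curve without limit in $G/H$.
\item[$(b)$] A curve which converges in $G/H$ is eventually of the form $k(s)h(s)$, where $k$ is a convergent curve in $G$ and $h$ is a curve in $H$.
\item[$(c)$] Let $A$ be a definable subgroup normalized by $H$, with $A\cap H=1$. A definable subset of $A$ which is bounded modulo $H$ is bounded.
\end{itemize}
\end{lem}

\begin{proof}
$(a)$. One direction is clear. For the other we show, by induction on the dimension, that each definably compact $Z\subseteq G/H$ is contained in the image of a definably compact set. This is clear for finite $Z$. Take a definable section $\sigma:Z\to G$, and let $Z_0$ be the closure of its set of discontinuities. By induction $Z_0\subseteq\pi(V)$ for some bounded open definable $V$. The set $Z_1=Z\setminus\pi(V)$ is definably compact and $\sigma$ is continuous on it, so $\cl(V)\cup\sigma(Z_1)$ will do. The last assertion holds because $\pi^{-1}(\cl(\pi(Y)))=\cl(YH)$.

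$(b)$. Let $\gamma(s)H$ tend to $gH$, and let $K$ be a definably compact neighborhood of $g$. Eventually $\gamma(s)H$ meets $K$, and we choose $k(s)$ in the intersection.

$(c)$. We may assume $G=AH$. The map $A\to G/H$ is then a definable $A$-equivariant bijection. It and its inverse are continuous somewhere, hence everywhere. Now apply $(a)$.
\end{proof}

\begin{fact}\label{FactTF}
\leavevmode
\begin{itemize}
\item[$(a)$] {\bf \cite{PS05,COS}} A definable torsion-free group $T$ is connected and solvable, and its definable quotients are torsion-free. It has a series $1=T_0<\dots<T_d=T$ of definable normal subgroups with $\dim(T_i)=i$.
\item[$(b)$] {\bf \cite{Raz,PSt}} A connected one-dimensional definable group is torsion-free if and only if it is not definably compact. It is then a definably ordered abelian group, and its induced structure is o-minimal.
\item[$(c)$] {\bf \cite{Str}} An abelian definable group has finitely many elements of each finite order, and its connected component is divisible.
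\end{itemize}
\end{fact}

In particular, a bounded torsion-free definable group is trivial.

\section{Limits of subgroups}\label{SecLimits}

Let $(Y_s)$ be a definable family of subsets of $G$ indexed by an interval. We let $\lim Y_s$ be the definable set of those $g\in G$ all of whose neighborhoods eventually meet $Y_s$. The set $\{b\}\times\lim Y_s$ lies in the frontier of $\{(s,y)\mid y\in Y_s\}$, and so
\begin{equation}\label{EqDim}
\dim(\lim Y_s)\leq\max_s\dim(Y_s).
\end{equation}
By continuity of the group operations, a limit of subgroups is a subgroup, and inclusion and normality pass to the limit.

The first lemma is the construction of Peterzil and Steinhorn \cite{PSt}. We give the argument because we need to know where the subgroup lies.

\begin{lem}\label{LemPS}
Let $\nu$ be a curve in $G$ without limit. There is a one-dimensional torsion-free definable subgroup $P$ such that each neighborhood of each point of $P$ contains elements $\nu(s')\nu(s)^{-1}$ with $s$ and $s'$ arbitrarily close to $b$.
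\end{lem}

\begin{proof}
Choose $r$ with $\nu$ continuous on $[r,b)$, and put $\Gamma=\nu([r,b))$ and $Q=\lim\Gamma\nu(s)^{-1}$. Let $O$ be a bounded neighborhood of a point $g\in Q$. For $r'<b$ the curve $\nu$ eventually leaves the bounded set $O^{-1}\nu([r,r'])$. So for all $s$ close enough to $b$ there is $s'>r'$ with $\nu(s')\in O\nu(s)$. Applying this twice shows that $Q$ is closed under products. It also shows that $O^{-1}\nu(s')$ meets $\Gamma$ for $s'$ arbitrarily close to $b$, hence eventually, so that $g^{-1}\in Q$. Thus $Q$ is a subgroup, of dimension at most $1$ by (\ref{EqDim}).

Let $V$ be a bounded open definable set containing $1$. The set $\Gamma\nu(s)^{-1}$ is connected, unbounded, and contains $1$, so we can choose a point $x(s)$ of it in $\cl(V)\setminus V$. The limit of $x(s)$ is in $Q\setminus V$. Hence $Q$ is unbounded, and $P=Q\oo$ is as required by Fact \ref{FactTF}$(b)$.
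\end{proof}

In the next two lemmas $T$ is a torsion-free definable subgroup of $G$ of dimension $d$, $\gamma$ is a curve in $G$, and
$$T_\gamma=\big(\lim\gamma(s)T\gamma(s)^{-1}\big)\oo.$$

\begin{lem}\label{LemLimTF}
The group $T_\gamma$ is torsion-free of dimension $d$.
\end{lem}

\begin{proof}
Take a series $(T_i)$ as in Fact \ref{FactTF}$(a)$, and put $T_i(s)=\gamma(s)T_i\gamma(s)^{-1}$ and $H_i=\lim T_i(s)$. Then $H_0=1$, $H_i\trianglelefteq H_{i+1}$, and $\dim(H_i)\leq i$. We claim that $H_{i+1}$ is unbounded modulo $H_i$.

Let $V$ be a bounded open definable set containing $1$. The connected group $T_{i+1}(s)$ meets the open set $VT_i(s)$, and is not contained in the closed set $\cl(V)T_i(s)$. So it meets their difference. After multiplying on the right by an element of $T_i(s)$, we can choose
$$x(s)\in\big(T_{i+1}(s)\cap\cl(V)\big)\setminus VT_i(s).$$
This curve has a limit $x\in H_{i+1}$. Suppose $xh^{-1}\in V$ for some $h\in H_i$, and take neighborhoods $O_x$ of $x$ and $O_h$ of $h$ with $O_xO_h^{-1}\subseteq V$. Eventually $x(s)\in O_x$ and $T_i(s)$ meets $O_h$, which gives $x(s)\in VT_i(s)$, a contradiction. Thus $H_{i+1}\not\subseteq VH_i$, as claimed.

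In particular each index $|H_{i+1}:H_i|$ is infinite, so $\dim(H_i)=i$. Each $H_{i+1}\oo/H_i\oo$ is connected, one-dimensional and not definably compact, hence torsion-free. So $T_\gamma=H_d\oo$ is torsion-free.
\end{proof}

Without a field there is no Grassmannian in which to follow the conjugates of $T$. We use instead long tuples of their elements.

\begin{lem}\label{LemNormalizer}
If $\gamma$ has no limit in $G/N_G(T)$, then $\dim(N_G(T_\gamma))>\dim(N_G(T))$.
\end{lem}

\begin{proof}
Put $H=N_G(T)$, $e=\dim(G/H)$ and $e'=\dim(G/N_G(T_\gamma))$. The hypothesis forces $d\geq1$. Fix $k>\dim(G)$. We estimate in two ways the dimension of
$$\Omega=\bigcup_{g\in G}(gT_\gamma g^{-1})^{\times k}.$$

As $T_\gamma$ is connected, it meets each of its other conjugates in dimension at most $d-1$. So the tuples of $T_\gamma^{\times k}$ which also lie in another conjugate form a set of dimension at most $\dim(G)+k(d-1)<kd$. The remaining tuples form a set of dimension $kd$, and the corresponding sets for distinct conjugates of $T_\gamma$ are disjoint. Hence $\dim(\Omega)\geq kd+e'$.

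Now view $G/H$ as a subset of a closed box in $M^r$. Let $\Delta$ be the set of discontinuities of the identity map from $G/H$ with the topology induced by $M^r$ to $G/H$ with the quotient topology. Then $\dim(\Delta)<e$. The set
$$I=\{(gH,x)\mid g\in G,\ x\in(gTg^{-1})^{\times k}\}\subseteq M^r\times G^{\times k}$$
has dimension $kd+e$. Let $x\in(gT_\gamma g^{-1})^{\times k}$. The curve $g\gamma(s)H$ has a limit $\beta$ in $M^r$, and $(\beta,x)\in\cl(I)$ by definition of $T_\gamma$. If $\beta\in G/H$, then $\beta\in\Delta$, because this curve has no limit in the quotient topology. So $(\beta,x)$ lies in the frontier of $I$ or in the part of $I$ above $\Delta$. Both sets have dimension less than $kd+e$, and $\Omega$ is contained in the union of their projections. Hence $\dim(\Omega)<kd+e$, and $e'<e$.
\end{proof}

We attach to a definable subgroup $T$ the pair $\rho(T)=(\dim(T),\dim(N_G(T)))$, and order these pairs lexicographically.

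\begin{prop}\label{PropStep}
Let $T$ be a torsion-free definable subgroup of $G$, and $Y$ a definable set which is unbounded modulo $T$. Then $\cl(YTY^{-1})$ contains a torsion-free definable subgroup $T^*$ with $\rho(T^*)>\rho(T)$.
\end{prop}

\begin{proof}
By Lemma \ref{LemLift}$(a)$ there is a curve $\gamma$ in $\cl(YT)$ without limit in $G/T$. All the sets $\gamma(s')T\gamma(s)^{-1}$ lie in $\cl(YTY^{-1})$. If $\gamma$ has no limit in $G/N_G(T)$, we take $T^*=T_\gamma$, by Lemmas \ref{LemLimTF} and \ref{LemNormalizer}.

Otherwise $\gamma(s)=k(s)\nu(s)$, with $k(s)$ tending to some $k\in G$ and $\nu(s)\in N_G(T)$. The curve $\nu$ has no limit in the group $N_G(T)/T$. Let $P/T$ be the subgroup given by Lemma \ref{LemPS} in this group. Then $P$ is torsion-free of dimension $\dim(T)+1$, and each neighborhood of a point of $P$ meets $\nu(s')\nu(s)^{-1}T$ for some $s$ and $s'$ arbitrarily close to $b$. Since
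$$\gamma(s')T\gamma(s)^{-1}=k(s')\,\nu(s')\nu(s)^{-1}T\,k(s)^{-1},$$
we can take $T^*=kPk^{-1}$.
\end{proof}

\section{Bounded orbits of torsion-free groups}\label{SecOrbits}

We begin with the usual fixed point argument for triangular groups.

\begin{lem}\label{LemFix}
Let $P$ and $H$ be definable subgroups of $G$, with $P$ torsion-free and bounded modulo $H$. Then $P\leq gHg^{-1}$ for some $g\in\cl(PH)$.
\end{lem}

\begin{proof}
We need a fixed point of $P$ in the definably compact set $Z=\cl(PH)/H$. Take a series $(P_i)$ as in Fact \ref{FactTF}$(a)$, and suppose that the closed set $Z_i$ of fixed points of $P_i$ in $Z$ contains a point $z$. The ordered group $P_{i+1}/P_i$ acts on $Z_i$, and $pz$ has a limit in $Z_i$ as $p\to+\infty$. Translations preserve the end $+\infty$, so this limit is fixed by $P_{i+1}$. We conclude by induction.
\end{proof}

\begin{lem}\label{LemClass}
Let $T$ be a torsion-free definable subgroup of $G$, and $g\in G$. If $g^T$ is bounded, then $g$ centralizes $T$.
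\end{lem}

\begin{proof}
We may assume $T\neq1$ and, by induction, that $g$ centralizes a normal definable subgroup $T_0$ of codimension one in $T$. The ordered group $P=T/T_0$ acts on $C_G(T_0)$. Let $B$ be the set of $v\in C_G(T_0)$ such that $v^p$ has limits $v_+$ and $v_-$ as $p$ tends to $+\infty$ and $-\infty$. It is a definable $P$-invariant subgroup containing $g$. The elements $v_\pm$ are fixed by $P$, and $v\mapsto v_\pm$ are definable endomorphisms of $B$.

Let $\Lambda\leq B\times B$ be the limit, as $p\to+\infty$, of the subgroups $\{(v,v^p)\mid v\in B\}$. It contains the graph $\Gamma$ of $v\mapsto v_+$, and $\Gamma$ has finite index in $\Lambda$ by (\ref{EqDim}). It also contains $(v_-,v)$, the limit of $(v^{p^{-1}},v)$. So the connected group $\{(v_-,v)\mid v\in B\oo\}$ lies in $\Gamma$. Thus each $v\in B\oo$ equals $(v_-)_+$ and is fixed by $P$.

Finally, the connected group $P$ acts trivially on the finite set $B/B\oo$, so $g_+\in gB\oo$. Hence $g\in g_+B\oo$ is fixed by $P$.
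\end{proof}

\begin{cor}\label{CorHom}
Let $T$ be a torsion-free definable group and $f_1,f_2:T\to G$ definable homomorphisms. If $\{f_1(t)^{-1}f_2(t)\mid t\in T\}$ is bounded, then $f_1=f_2$.
\end{cor}

\begin{proof}
The image of $(f_1,f_2)$ in $G\times G$ is bounded modulo the diagonal. By Lemma \ref{LemFix} there is $g\in G$ with $f_2(t)=f_1(t)^g$ for all $t$. The hypothesis now says that the $f_1(T)$-class of $g^{-1}$ is bounded, and Lemma \ref{LemClass} applies.
\end{proof}

\begin{cor}\label{CorSolv}
If $G$ is solvable in Lemma \ref{LemFix}, then $P\leq H$.
\end{cor}

\begin{proof}
We use induction on the derived length. The hull $A$ of the last nontrivial derived subgroup is abelian and normal \cite[Remark 3.3 and Fact 3.4]{BJO}, and induction in $G/A$ gives $P\leq AH$. So we may assume $G=AH$ and then, factoring out the normal subgroup $A\cap H$, that $A\cap H=1$. By Lemma \ref{LemFix}, $P^a\leq H$ for some $a\in A$. For $p\in P^a$, the element $pa^{-1}p^{-1}$ lies in $A\cap a^{-1}PH$, which is bounded by Lemma \ref{LemLift}$(c)$. By Lemma \ref{LemClass}, $a$ centralizes $P^a$. So $P=P^a\leq H$.
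\end{proof}

\section{Definably simple groups}\label{SecSimple}

This section is not needed for Theorem \ref{Main}. Definably simple groups are understood to be infinite and nonabelian.

\begin{fact}\label{FactSimple}
{\bf \cite{PPS1,PPS2}, \cite[Sections 5 and 6]{BJO}}
The solvable radical $R(G)$ is definable and solvable. If $G$ is connected, then $G/R(G)$ is a finite direct product of definably simple groups. A definably simple group is perfect, has finite commutator width, and is definably isomorphic to a group $S(F)$, where $F$ is a definable real closed field, $S\leq\GL_r$ is semialgebraic over the real algebraic numbers, and $S(\R)$ is a connected simple Lie group with trivial center.
\end{fact}

The structure induced by $\M$ on $F$ is o-minimal, so the differential calculus and the Lie theory of \cite{PPS1} apply to $S(F)$. Its adjoint representation is faithful and irreducible. For real Lie groups we refer to \cite{Kna}. The next lemma is a uniform real counterpart of Tits' theorem on unbounded open subgroups \cite{Pra}.

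\begin{lem}\label{LemOpen}
For each $n$ there is $c(n)$ such that, if $S$ is definably simple of dimension at most $n$ and $Y=Y^{-1}$ is an unbounded neighborhood of $1$ in $S$, then $Y^{c(n)}=S$.
\end{lem}

\begin{proof}
Let $|g|$ be the largest absolute value of an entry of $g-1$ or $g^{-1}-1$, and $B_\varepsilon=\{g\in S\mid|g|<\varepsilon\}$. It is enough to find $c$ such that
$$\forall x\in S\ \ \forall\varepsilon>0\ \ \exists\lambda\ \ \forall g\in S\ \ \big(|g|>\lambda\ \Rightarrow\ x\in(B_\varepsilon\cup\{g,g^{-1}\})^c\big).$$
This is a first-order statement, so we may assume $F=\R$ and $S$ noncompact. There are finitely many such Lie groups in each dimension, so $c$ may depend on $S$.

Write $S=KA^+K$, with $K$ maximal compact and $A^+$ a closed Weyl chamber of $A=\exp(\mathfrak a)$. Let $V=\exp(\R e)$, for some $e\neq0$ in the root space of the highest restricted root $\theta$. Let $B\subseteq B_\varepsilon$ be a symmetric neighborhood of $1$ invariant under conjugation by $K$. Consider a sequence $g_j=k_ja_jk_j'$ tending to infinity. We may assume that $k_j$ tends to some $k$. As $\theta(\log a_j)\to\infty$, each $v\in V$ lies in $a_jBa_j^{-1}$ for large $j$, and then $kvk^{-1}\in Bg_jBg_j^{-1}$ for large $j$. It therefore suffices to show that $S=(B\cup V)^{c'}$ with $c'$ independent of $B$.

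By the Jacobson--Morozov theorem, some homomorphism $\varphi:\SL_2(\R)\to S$ maps the upper unipotent group $V_0$ onto $V$. The set $B$ contains $\varphi(u)$ for some lower unipotent $u\neq1$. The pair $(V_0,V_0^u)$ is conjugate under $\GL_2(\R)$ to the pair of upper and lower unipotent groups, so $\SL_2(\R)=(V_0V_0^u)^2$. Hence the image of $\varphi$ lies in $(B\cup V)^8$. Let $h=d\varphi(\mathrm{diag}(1,-1))$, and let $V^+$ and $V^-$ be the unipotent groups corresponding to the positive and to the negative eigenvalues of $\mathrm{ad}(h)$. Each of their elements is conjugate into $B$ by $\exp(\R h)$. So the set
$$Q=V^+\cup V^-\cup\exp(\R h),$$
which does not depend on $B$, lies in $(B\cup V)^{17}$.

The Lie algebras of $V^+$ and $V^-$ generate a nonzero ideal, so $Q$ generates $S$. By Baire's theorem some power of the $\sigma$-compact set $Q$ has an interior point, and then some power contains $K$. The element $h$ is conjugate into $\mathfrak a$, on which the Weyl group acts irreducibly, so $A$ is a product of finitely many conjugates of $\exp(\R h)$. Hence $S=KAK$ is a power of $Q$.
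\end{proof}

\begin{lem}\label{LemAut}
Let $S$ be definably simple and definably compact, and $\alpha\neq1$ a definable automorphism of $S$ of finite order. Then $S$ has finite length with respect to the set $\{\alpha(x)^{-1}x\mid x\in S\}$.
\end{lem}

\begin{proof}
Identify $S$ with $\Aut(\mathfrak s)\oo$, where $\mathfrak s$ is its Lie algebra. Then $\alpha$ is the conjugation by $d\alpha\in\Aut(\mathfrak s)$. Suppose $F=\R$. The given compact set generates a nontrivial normal subgroup, that is, $S$. It does so in finitely many steps, by Baire's theorem and compactness. The compact Lie group $\Aut(\mathfrak s)$ has finitely many conjugacy classes of elements of a given order, so one bound serves for all automorphisms of that order. This statement transfers to any $F$.
\end{proof}

In expansions of fields, the finiteness statement at the heart of the next lemma is \cite[Corollary 5.3]{HPP}. We give a proof which covers arbitrary $\M$.

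\begin{lem}\label{LemCentral}
Let $E$ be a definable group such that $E/Z(E)$ is a finite direct product of definably simple groups. Then $Z(E')=E'\cap Z(E)$ is finitely generated. If $E'$ is definable, then $Z(E')$ is finite and $E$ has finite commutator width.
\end{lem}

\begin{proof}
Put $Z=Z(E)$, and let $Y_k$ be the set of products of $k$ commutators of $E$. By Fact \ref{FactSimple}, $E=Y_jZ$ for some $j\geq1$, and so $Z(E')=E'\cap Z$. The commutator map between the preimages of two distinct simple factors is bimultiplicative with values in $Z$, hence trivial. So for finite generation we may assume $E/Z=S(F)$ definably simple.

We show that each $Y_k\cap Z$ is finite, and for this we may assume $\M$ saturated. Commutators depend only on classes modulo $Z$, so $Y_k$ is a definable image of $S(F)^{\times2k}$. The structure induced on $F$ eliminates imaginaries, and thus $E'=\bigcup_kY_k$ can be regarded as a locally definable group in that structure, of dimension at most $\dim(E)$. As such it has a differentiable structure and a tangent space $\mathfrak e$ at $1$ (see \cite[Section 2]{Baro}). Its adjoint action on $\mathfrak e$ factors through a definable representation of $S(F)$, which is completely reducible by Weyl's theorem. Let $\omega$ be the invariant projection of $\mathfrak e$ onto the space of fixed vectors. For a $C^1$ curve $g$ in $E'$, the function $\omega(g^{-1}\dot g)$ is additive under pointwise products of curves, since $\omega\circ\Ad=\omega$. It therefore vanishes when $g$ is a product of commutators of $C^1$ curves. By definable choice, any curve $z$ in $Y_k\cap Z$ is piecewise such a product. As $z^{-1}\dot z$ is a fixed vector, it is zero. So $z$ is piecewise constant, and $Y_k\cap Z$ is finite.

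With $\Phi=Y_{3j}\cap Z$ we have $Y_jY_j\subseteq Y_j\Phi$. Hence $E'=Y_j\langle\Phi\rangle$ and $E'\cap Z=\langle\Phi\rangle$.

In the general case, if $E'$ is definable, then the finitely generated abelian group $Z(E')$ is finite by Fact \ref{FactTF}$(c)$. So $E'=Y_jZ(E')$ equals some $Y_k$.
\end{proof}

\section{Main theorem}\label{SecMain}

We fix $G$, $n$, $\X$ and $L$ as in Theorem \ref{Main}. Since Proposition \ref{PropStep} takes closures, we first bound their cost. We say that $Y$ is contained in $U$ {\em near $1$} if $Y\cap V\subseteq U$ for some neighborhood $V$ of $1$ in $G$. The proof of the next lemma adapts the generic point argument of \cite{Pil}.

\begin{lem}\label{LemLocal}
There is a definable set $U\ni1$, of length less than $5^n$, such that for every $Y$ of finite length $\cl(Y)$ is contained in $U$ near $1$, and $\cl(Y)\subseteq UY$.
\end{lem}

\begin{proof}
Suppose that $Z\neq\emptyset$ and $W\ni1$ are definable, with $\dim(WZ)=\dim(Z)$. The points of $Z$ in the closure of $WZ\setminus Z$ lie in its frontier, so they do not exhaust $Z$. Hence $WZ\cap Vz\subseteq Z$ for some $z\in Z$ and some neighborhood $V$ of $1$. Thus
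\begin{equation}\label{EqGerm}
\dim(WZ)=\dim(Z)\ \Longrightarrow\ W\subseteq ZZ^{-1}\text{ near }1.
\end{equation}

Let $d_j$ be the largest dimension of a set of length at most $j$. The numbers $j_i=(5^i-1)/2$ satisfy $j_{i+1}=5j_i+2$, so $d_j=d_{5j+2}$ for some $j\leq j_n$. Take $Z$ of length at most $j$ and of dimension $d_j$, and put $U=ZZ^{-1}$. Its length is at most $2j<5^n$ and its dimension is $d_j$. By (\ref{EqGerm}), each set of length at most $4j+2$ is contained in $U$ near $1$.

We claim that all sets of finite length have dimension at most $d_j$. Let $X$ be the union of $\{1\}$ and of finitely many sets of $\X$ and their inverses. We show by induction on $k$ that each $(x_1,\dots,x_k)$ has a neighborhood in $X^{\times k}$ which multiplication maps into $Ux_1\cdots x_k$. Put $w=x_2\cdots x_k$, and let $\tilde x_1$ and $\tilde w$ come from a nearby tuple. Then
$$(\tilde x_1\tilde w)(x_1w)^{-1}=(\tilde x_1x_1^{-1})\cdot x_1(\tilde ww^{-1})x_1^{-1}.$$
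Here $\tilde x_1x_1^{-1}\in U$ because $Xx_1^{-1}$ has length at most $2$, and $\tilde ww^{-1}\in U$ by induction. So the displayed element is close to $1$ and lies in $Ux_1Ux_1^{-1}$, a set of length at most $4j+2$. Hence it lies in $U$. Now let $\Sigma\subseteq X^{\times k}$ be the image of a definable section of the multiplication map. Some point of $\Sigma$ has all its neighborhoods in $\Sigma$ of dimension $\dim(\Sigma)$. It follows that $\dim(X^k)=\dim(\Sigma)\leq\dim(U)$, as claimed.

Let $Y$ have finite length and put $W=Y\cup\{1\}$. The set $\cl(W)Z\subseteq\cl(WZ)$ has dimension $d_j$, so (\ref{EqGerm}) gives the first assertion. If $x\in\cl(Y)$ and $y\in Y$ is close enough to $x$, then $xy^{-1}$ lies in $\cl(YY^{-1})$ and is close to $1$. Hence $x\in Uy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Start with $T=1$. As long as $TX$ is unbounded modulo $T$ for some $X$ with $X\in\X$ or $X^{-1}\in\X$, use Proposition \ref{PropStep} to replace $T$ by a torsion-free definable subgroup
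$$T^*\subseteq\cl(TXTX^{-1}T)\quad\text{with}\quad\rho(T^*)>\rho(T).$$
After the first step $\rho(T)$ is a pair $(d,e)$ with $1\leq d\leq e\leq n$, so the process stops after at most $r=n(n+1)/2$ steps. If $T$ has length at most $\ell$, then $T^*$ has length at most $3\ell+5^n+1$ by Lemma \ref{LemLocal}. The final group $T$ therefore has length at most
\begin{equation}\label{EqBound}
(3^r-1)(5^n+1)/2\ \leq\ m(n)-5^n,
\end{equation}
which proves $(a)$.

Let $X$ be the union of $\{1\}$ and of finitely many sets of $\X$ and their inverses. Since the process has stopped, $TX\subseteq KT$ for some definably compact $K$. By induction $TX^k\subseteq K^kT$ for every $k$, which proves $(b)$.

If $P$ is a torsion-free definable subgroup of finite length, then by $(b)$ and Lemma \ref{LemFix} we have $P\leq gTg^{-1}$ with $g\in\cl(PT)$. By Lemma \ref{LemLocal}, $g\in L$. This proves $(c)$.
\end{proof}

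By $(c)$, the group $N$ of Theorem \ref{Normal} is generated by all the torsion-free definable subgroups of finite length. In particular it does not depend on $T$.

\bigskip
\noindent{\em Proof of Theorem \ref{Normal}.}
The group $C$ is definable by the descending chain condition, and $D$ is connected because the conjugates of $T$ are. Both are normalized by $L$. We replace $G$ by $N_G(C)/C$ and $\X$ by its image. The group $T/C$ still has length at most $m(n)$ and property $(b)$ of Theorem \ref{Main}, and taking preimages adds at most $m(n)$ to lengths. So we may assume
$$C=1.$$
Let $R=R(D)$. It is normalized by $L$, and $D/R=S_1\times\dots\times S_k$ with each $S_i$ definably simple and $k\leq n$. A bar denotes images in $D/R$.

\begin{claim}\label{Claim1}
Subsets of $R$ of finite length are bounded, and $L\cap R\leq Z(D)$.
\end{claim}

\begin{proof}
For $g\in L$, the torsion-free group $(T\cap R)^g$ has finite length, so it is bounded modulo $T$. It lies in the solvable group $RT$, so it is contained in $T$ by Corollary \ref{CorSolv}. Hence $T\cap R\leq C=1$, and the first assertion follows from Lemma \ref{LemLift}$(c)$.

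Let $x\in L\cap R$ and $g\in L$. The $T^g$-class of $x$ is a subset of $R$ of finite length, so $x$ centralizes $T^g$ by Lemma \ref{LemClass}. The definable group $C_D(x)$ thus contains $N$, and equals $D$.
\end{proof}

\begin{claim}\label{Claim2}
There is a definable set $U_0$, contained in a finite product of $L$-conjugates of $T$ and of length less than $5^n$, such that $\Pi^d\subseteq U_0$ near $1$ for each such product $\Pi$ and each $d\in D$.
\end{claim}

\begin{proof}
Let $U_0$ be given by Lemma \ref{LemLocal} for the family $\{T^g\mid g\in L\}$. The elements $d$ such that $U_0^d$ and $U_0$ coincide near $1$ form a definable subgroup. It contains $N$, and hence $D$. Near $1$, $U_0$ is contained in the set $U$ given by Lemma \ref{LemLocal} for $\X$. So it suffices to intersect $U_0$ with a small neighborhood of $1$.
\end{proof}

\begin{claim}\label{Claim3}
$[D,R]\leq Z(D)$.
\end{claim}

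\begin{proof}
Let $x\in R$ and $g\in L$. For $t\in T^g$ close to $1$ we have $t^x\in U_0$, so $[t,x]\in L\cap R\leq Z(D)$. Thus the definable subgroup $\{d\in D\mid[d,x]\in Z(D)\}$ contains a nonempty open subset of the connected group $T^g$. So it contains each $T^g$, and equals $D$.
\end{proof}

\begin{claim}\label{Claim4}
No $S_i$ is definably compact, and $D=YR$ for $Y=(TU_0T)^{nc(n)}$.
\end{claim}

\begin{proof}
Fix $i$. If $T$ projected trivially to $S_i$, then each $T^g$ with $g\in L$, being bounded modulo $T$, would have a bounded and hence trivial projection, and so would $D$. Thus $T$ projects onto a nontrivial torsion-free subgroup of $S_i$. In particular $S_i$ is not definably compact, and the centralizer of $\overline T$ in $S_i$ is proper.

We show that $\overline{U_0}$ contains a neighborhood of $1$ in $S_i$. Take $y\in D$ such that $\overline y\in S_i$ does not centralize $\overline T$. For $t$ in a small neighborhood of $1$ in $T$, the commutators $[t,y]$ lie in $TU_0$. Their images form an infinite subset of $S_i$, as the fibers of $t\mapsto[\overline t,\overline y]$ are cosets of a proper definable subgroup of $T$. Write $S_i=S(F)$. By definable choice there is a continuous definable map $\sigma$ from an interval of $F$ to $TU_0$ such that $\overline\sigma$ is a $C^1$ curve in $S_i$ with nonzero derivative. Fix $s_0$ in the interval and replace $\sigma$ by $\sigma(s)\sigma(s_0)^{-1}$. As the adjoint representation is irreducible, there are $d_1,\dots,d_e\in D$ such that the tangent vectors at $s_0$ of the images of the curves $\sigma^{d_j}$ form a basis of the Lie algebra of $S_i$. For $s_1,\dots,s_e$ close to $s_0$, Claim \ref{Claim2} shows first that each $\sigma(s_j)^{d_j}$ lies in $U_0$, and then that
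$$\sigma(s_1)^{d_1}\cdots\sigma(s_e)^{d_e}\in U_0.$$
By the inverse function theorem, the images of these products cover a symmetric neighborhood $O$ of $1$ in $S_i$.

As $S_i$ is connected, some element of $O$ does not centralize $\overline T$. By Lemma \ref{LemClass}, $O^{\overline T}$ is an unbounded symmetric neighborhood of $1$ in $S_i$. By Lemma \ref{LemOpen}, the image of $(TU_0T)^{c(n)}$ contains $S_i$, and we take the product over $i$.
\end{proof}

\begin{claim}\label{Claim5}
$N$ is perfect.
\end{claim}

\begin{proof}
The group $D/R$ is perfect of finite commutator width, say $w$. Let $Y_1\subseteq N'$ be the set of products of $w$ commutators of elements of $Y$, so that $D=Y_1R$. Then $T\subseteq Y_1W$ with $W=Y_1^{-1}T\cap R$. By Claim \ref{Claim1}, $W$ is bounded and central in $D$. Theorem \ref{Main}, applied to the single set $Y_1$, gives a definable subgroup $T_1\leq N'$ of finite length modulo which $Y_1$ is bounded. Hence $T\subseteq WY_1$ is bounded modulo $T_1$. By Lemmas \ref{LemFix} and \ref{LemLocal}, $T$ lies in an $L$-conjugate of $T_1$. Since $L$ normalizes $N'$, we get $N=N'$.
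\end{proof}

For $x\in R$, the map $d\mapsto[d,x]$ is a definable homomorphism from $D$ to $Z(D)$ by Claim \ref{Claim3}. It is trivial on the perfect group $N$, and hence on $D$. So $R=Z(D)$, and Claim \ref{Claim4} gives $(a)$. It also gives $D=NZ(D)$, so that $D'=N'=N$, and $(b)$ follows from Lemma \ref{LemCentral}. As $Y\subseteq N$, we have $N=YZ(N)$, which is $(c)$.

If $Z(N)$ is finite, then $N=YZ(N)$ is definable and of finite length, and it is connected since it equals $D$. The converse is in Lemma \ref{LemCentral}. The condition $(*)$ passes to definable sections and makes derived subgroups definable \cite[Theorem 1.3]{BJO}, so it makes $N=D'$ definable. Finally, if the original group $G$ is solvable, then each $L$-conjugate of $T$ lies in $T$ by Corollary \ref{CorSolv}. This proves $(d)$.
\qed

\section{Generation and commutators}\label{SecAppl}

\begin{proof}[Proof of Corollary \ref{Zilber}]
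The group $N$ attached to the family is definable, connected and of finite length. Each set of the family normalizes $N$, is bounded modulo $N$, and contains $1$. So it lies in $N$, and $L=N$. As all the sets contain $1$, a finite union of them is contained in their product.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Approx}]
Take $T$ and $U$ for the family $\{X\}$. By (\ref{EqBound}), $UT\subseteq X^k$. We have $X^{2k}\subseteq KT$ with $K$ definably compact, which over the real field means compact. Replacing $K$ by $K\cap\cl(X^{2k}T)$, we may assume that $K$ has finite length. For $x\in K$, Lemma \ref{LemLocal} applied to $x^{-1}K$ shows that $xU$ contains a neighborhood of $x$ in $K$. So $K\subseteq\Phi U$ for some finite set $\Phi$, and $X^{2k}\subseteq\Phi X^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Comm}$(b)$]
Let $\X$ consist of the sets $\{[h,x]\mid h\in H\}$ for $x\in X$, so that $L=[H,X]$. By $(*)$, the group $N$ is definable, connected and of finite length. Since $[h,x]^{g}=[hg,x][g,x]^{-1}$, conjugation by elements of $H$ preserves finiteness of length, and so $H$ normalizes $N$. So does $H^x\subseteq HL$.

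For $x\in X$, consider the homomorphisms $h\mapsto hN$ and $h\mapsto h^xN$ from $H$ to $N_G(N)/N$. The set of all $h^{-1}h^x$ is bounded modulo $N$. By Corollary \ref{CorHom}, the two homomorphisms agree on each torsion-free definable subgroup of $H$, and hence on the hull $H_1$ of the union of these subgroups. Now $H_1$ is normal in $H$, and $H/H_1$ is definably compact by Theorem \ref{Main} applied to $\{H\}$. So $H_1=H$. Thus $[h,x]\in N$ for all $h$ and $x$, and $L=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Comm}$(c)$]
We may assume that $G$ is the hull of $L$, and so is connected. By Theorem \ref{Normal}$(d)$, $T$ is normal in $L$ and hence in $G$. In $G/T$ the given subgroups have bounded images. A connected nilpotent definable group is torsion-free modulo the connected component of its center \cite[Lemma 4.6]{BJO}, so these images are central in $G/T$. A finite product of them of maximal dimension then contains all of them, and equals $L/T$.
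\end{proof}

\noindent{\em Proof of Theorem \ref{Comm}$(a)$.}
We may assume $G=AB$. Let $X$ be the set of commutators $[a,b]$ with $a\in A$ and $b\in B$, and measure lengths with respect to $\{X\}$. The group $L=[A,B]$ lies in $B$ and is normal in $G$, and the same holds for its hull $E$. A definable normal subgroup of $G$ which contains $A$ contains $E$. The set $X$ is $A$-invariant and $[a,b]^{c}=[a,c]^{-1}[a,bc]$, so $Y^G$ has finite length whenever $Y$ does.

We factor out a connected definable normal subgroup of finite length and of maximal dimension. Then
\begin{equation}\label{EqMin}
G\text{ has no infinite definable normal subgroup of finite length,}
\end{equation}
and for definability and finite width it suffices to prove that $L$ is finite.

\begin{claim}\label{Claim6}
$G/C_G(E)$ is definably compact.
\end{claim}

\begin{proof}
Apply Theorem \ref{Normal} inside $B$. The group $N$ is definable, connected, of finite length, and normal in $G$. So it is trivial by (\ref{EqMin}), and all sets of finite length are bounded. In particular $x^G$ is bounded for each $x\in L$. By Lemma \ref{LemClass}, every torsion-free definable subgroup of $G$ centralizes $L$, and hence $E$. We conclude by Theorem \ref{Main} applied to $\{G\}$.
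\end{proof}

\begin{claim}\label{Claim7}
$E\oo$ is abelian.
\end{claim}

\begin{proof}
Put $Z=Z(E\oo)$. The group $Q=E\oo/Z$ is definably compact by Claim \ref{Claim6}. Suppose that it has a nontrivial abelian definable normal subgroup. This subgroup has a nontrivial element $xZ$ of finite order $k$, and only finitely many such, so $xZ$ is central in the connected group $Q$. Then $y\mapsto[y,x]$ is a definable homomorphism from $E\oo$ to the finite group of elements of $Z$ of order dividing $k$. It is trivial, and $x\in Z$, a contradiction. So $R(Q)=1$, and $Q$ is a direct product of definably simple groups $S_i$.

Suppose $Q\neq1$. Then $C_G(Q)$ does not contain $E$, so $A$ acts nontrivially on $Q$. We show that some $S_i$ is covered by a subset of $E\oo$ of finite length. If some $a\in A$ moves $S_i$ to another factor, then $[[a,x],y]=[x,y]$ for $x,y\in S_i$, and we use the finite commutator width of $S_i$. Otherwise $A$ normalizes each factor and acts nontrivially on some $S_i$. The nontrivial group $A/C_A(S_i)$ is definably compact by Claim \ref{Claim6}, so it has torsion, and Lemma \ref{LemAut} applies.

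Let $E_i$ be the preimage of this $S_i$ in $E\oo$. Its set of commutators has finite length. By $(*)$ and Lemma \ref{LemCentral}, $E_i'$ is definable and of finite length. Its $G$-conjugates are finitely many normal subgroups of $E\oo$, and their product contradicts (\ref{EqMin}).
\end{proof}

A connected definable subgroup of $E\oo$ of finite length is now trivial. Indeed its normal closure in $G$ is a finite product of its conjugates, of maximal dimension, and (\ref{EqMin}) applies. We use this twice. First, for $a\in A$ the map $x\mapsto[a,x]$ is an endomorphism of $E\oo$ with image in $X$, so it is trivial. Thus $C_G(E\oo)$ contains $A$, and hence $E$. Secondly, for $b\in B$ the map $a\mapsto[a,b]$ sends the connected group $A\oo$ into $E\oo$. It is a homomorphism on $A\oo$ because
\begin{equation}\label{EqCocycle}
[a_1a_2,b]=[a_1,b]^{a_2}[a_2,b],
\end{equation}
so it is trivial there. Thus $A\oo$ centralizes $B$.

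By Baer's theorem in the form of \cite[Lemma 2.2]{BJO}, the groups $E'$ and $[A,E]$ are finite. Let $\Phi$ be their product. By (\ref{EqCocycle}), each map $a\mapsto[a,b]\Phi$ is a homomorphism from $A/A\oo$ to the abelian definable group $E/\Phi$. So $L\Phi/\Phi$ has exponent dividing $|A:A\oo|$, and it is finite by Fact \ref{FactTF}$(c)$. Hence $L$ is finite.

We have shown that the original group $[A,B]$ is definable and of finite width. If $A$ or $B$ is connected, then each $[a,b]$ lies in a connected subset of $[A,B]$ containing $1$, so $[A,B]$ is connected.
\qed

\section{Further questions and remarks}\label{SecFurther}

Boundedness cannot be avoided by taking connected subgroups as generators, and Theorem \ref{Comm}$(c)$ does not extend to solvable groups.

\begin{example}
Let $F$ be a non-archimedean real closed field and $G=F^2\rtimes\SO_2(F)$. Let $A$ and $B$ be the groups of rotations about $(0,0)$ and about $(1,0)$. Each element of $\langle A,B\rangle$ moves the origin by less than some integer. So the translations in $\langle A,B\rangle$ form a nontrivial subgroup of $F^2$ contained in a bounded set, and so does $[A,B]$. Neither $\langle A,B\rangle$ nor $[A,B]$ is definable. In particular one can drop neither the normalization in Theorem \ref{Comm}$(a)$ nor the indecomposability in Theorem \ref{Comm}$(b)$.
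\end{example}

The next two examples show that the center in Theorem \ref{Normal} is a real obstruction, both to definability and to uniform bounds.

\begin{example}
Let $G$ be Conversano's group, with $G/Z(G)\simeq\PSL_2(\R)$ and $G'$ not definable, and let $X$ be its set of commutators. A definable subgroup $H$ normalized by $X$ is normal in $G=G'Z(G)$. Either $H$ is central, and then $X$ is unbounded modulo $H$, or $HZ(G)=G$, and then $X\subseteq H$. So $X$ is indecomposable, and Corollary \ref{Zilber} fails without $(*)$. Moreover $X$ is bounded modulo no definable normal subgroup of $\langle X\rangle$.
\end{example}

\begin{example}
The $k$-fold cover $G_k$ of $\PSL_2(\R)$ is semialgebraic of dimension $3$. It acts on the cover $\R/k\Z$ of the projective line $\R/\Z$, and it is generated by the connected lifts of the upper and lower unipotent groups. These lifts are torsion-free, so $N=G_k$. Each of them fixes a coset of $\Z$ pointwise, and so moves every point by less than $1$. Since the center acts by all the integer translations, $N$ has length at least $\lfloor k/2\rfloor$.
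\end{example}

We have made no attempt to optimize $m(n)$. Its size comes mainly from the tripling of the length at each of the $n(n+1)/2$ steps, whereas Zilber's bound is twice the rank.

\begin{question}
Does Theorem \ref{Main} hold with $m(n)$ polynomial in $n$? Does it hold with $m(n)$ linear when the sets of $\X$ are definably connected and contain $1$?
\end{question}

\end{document}
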